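\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm, mathtools}
\usepackage[hidelinks]{hyperref}

\title[Quasi-convex balls and strong contraction]{Morse subsets of spaces
with quasi-convex balls are strongly contracting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newtheorem*{lemma}{Lemma}

\mathtoolsset{centercolon}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\X}{\mathcal{X}}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\begin{abstract}
  We simplify the proof of Cashen's theorem that Morse subsets of
  CAT(0) spaces are strongly contracting.
  We apply recurrence to a single curve, and the only property of the
  space that we use is quasi-convexity of balls.
  The same argument therefore covers hyperbolic, Busemann, and
  injective spaces.
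\end{abstract}
\maketitle

Write $B(x,r)$ for a closed ball.
A geodesic metric space has \emph{$\kappa$--quasi-convex balls} if any
two points of any ball $B(x,r)$ are joined by some geodesic contained
in $B(x,r+\kappa)$.
The purpose of this note is to prove the following by an elementary
argument:

\begin{proposition}
  In a geodesic metric space with $\kappa$--quasi-convex balls, every
  $\rho$--recurrent subset is $\max\{12\rho(9),6\kappa\}$--strongly
  contracting.
\end{proposition}

CAT(0) spaces have $\kappa=0$, and $\rho$ is non-decreasing, so this
includes the bound $12\rho(21)$ of Cashen \cite{Cas}.
It leads to the main theorem of that paper, whose statement also fixes
our terminology:

\begin{theorem}
  Let $\Z$ be an unbounded subset of a geodesic metric space $\X$, and
  suppose $\pi(x):=\{z\in\Z\mid d(x,z)=d(x,\Z)\}$ is non-empty for
  every $x\in\X$.
  Then these three conditions are equivalent:
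  \begin{description}
  \item[$\Z$ is Morse] For all $L\geq 1$ and $A\geq 0$, the supremum
    $\mu(L,A)$ of $d(w,\Z)$, over all points $w$ of all
    $(L,A)$--quasi-geodesic segments with endpoints in $\Z$, is finite.
  \item[$\Z$ is contracting] The supremum $\sigma(r)$ of
    $\diam(\pi(x)\cup\pi(y))$, over all $x$ and $y$ with
    $d(x,y)\leq d(x,\Z)\leq r$, is finite, and $\sigma(r)/r\to 0$ as
    $r\to\infty$.
  \item[$\Z$ is recurrent] For all $q\geq 1$, the supremum $\rho(q)$ of
    $d(\gamma,\Z')$, over all distinct $z,\,z'\in\Z$ and all curves
    $\gamma$ from $z$ to $z'$ of length at most $q\,d(z,z')$, is
    finite.
    Here $\Z'$ is the set of points of $\Z$ at distance at least
    $d(z,z')/3$ from both $z$ and $z'$.
  \end{description}
  When $\X$ is hyperbolic or CAT(0), or more generally has
  $\kappa$--quasi-convex balls for some $\kappa$, they are also
  equivalent to:
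  \begin{description}
  \item[$\Z$ is strongly contracting] There is a constant $D$ with
    $\sigma\leq D$, in which case $\Z$ is called $D$--strongly
    contracting.
  \end{description}
\end{theorem}

Our conventions for quasi-geodesics, which need not be continuous, and
for hyperbolic and CAT(0) spaces are those of \cite{BH}.

\begin{corollary}
  In a geodesic metric space with $\kappa$--quasi-convex balls, and in
  particular in a CAT(0) space, Morse subsets are strongly contracting.
\end{corollary}

In CAT(0) spaces the corollary is due to Sultan \cite{Sul} for
quasi-geodesics and to Cashen \cite{Cas} for arbitrary subsets, as
conjectured by Russell, Spriano, and Tran \cite{RST}.
Versions were proved for CAT(0) cube complexes by Genevois \cite{Gen},
for injective spaces by Sisto and Zalloum \cite{SZ}, and for geodesic
median spaces by Dru\c{t}u, Spriano, and Zbinden \cite{DSZ}.
All of these spaces have $\kappa=0$.
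In a median space, join two points of $B(x,r)$ through the median they
form with $x$.
In an injective space use Lang's conical bicombing
\cite[Proposition~3.8]{Lan}.
Busemann spaces have $\kappa=0$ as well, since their metric is convex.

The assumption $\pi(x)\neq\emptyset$ is the one made in the revised
text of \cite{Cas}.
The first arXiv version takes $\Z$ to be closed in order to ensure it,
which works when $\X$ is proper.
We need it only to show that contracting sets are Morse, and there it
cannot be dropped: in an incomplete inner product space, a closed
hyperplane with no normal vector has $\sigma=0$ but is not Morse.

Bounded sets satisfy $\sigma\leq\diam\Z$, so the corollary holds for
them too.

\begin{proof}[Proof of the theorem]
  The first three conditions are known to be equivalent, by
  \cite[Theorem~1.4]{ACGH} and \cite[Theorem~2.2]{CM}, and \cite{Cas}
  quotes this fact.
  So as not to depend on it, we prove it directly at the end of the
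  note.
  A bounded $\sigma$ is sublinear, and the proposition says that
  recurrence bounds $\sigma$ when balls are quasi-convex.
  Balls in a CAT(0) space are convex \cite[Proposition~II.1.4]{BH}.
  If geodesic triangles in $\X$ are $\delta$--slim and
  $u,\,v\in B(x,r)$, then each point of a geodesic from $u$ to $v$ is
  within $\delta$ of a geodesic from $x$ to $u$ or to $v$, so we can
  take $\kappa=\delta$.
\end{proof}

The plan of testing recurrence on a short curve between two projection
points comes from \cite{Cas}, which adapts curves of Sultan.
The case $b=y$ of the lemma below is also from \cite{Cas}.
That proof builds a different curve in each of three cases, and controls
them by convexity of the metric and by Euclidean comparison.
Convexity of balls appears in the arguments of Charney and Sultan
\cite{CS} and of Sisto and Zalloum \cite{SZ}, but alongside further
tools, CAT(0) geometry in the first and tripods in the second.
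Our point is that it suffices by itself.
We leave one projection point, turn towards the center of the ball as
soon as we are far enough from $\Z$, and take a shortcut through a
slightly smaller ball.

We write $[u,v]$ for a geodesic from $u$ to $v$, and `$+$' for
concatenation.
Fix $x,\,y\in\X$ with $d(x,y)\leq R:=d(x,\Z)$, and fix $x'\in\pi(x)$ and
$y'\in\pi(y)$ with $P:=d(x',y')>0$.
To bound $\sigma$ it is enough to bound $P$, since two points of
$\pi(x)$ or two points of $\pi(y)$ are covered by the pairs $(x,x)$ and
$(y,y)$.
Since $d(y,y')\leq d(y,x')\leq 2R$, the curve $[x',x]+[x,y]+[y,y']$ has
length at most $4R$.
In particular, $P\leq 4R$.
Define $\Z'$ using the pair $x',\,y'$.
The next statement holds in every geodesic metric space.

\begin{lemma}
  Let $b\in[y,y']$, and suppose $b=y$ or $d(x,b)\leq R+d(b,\Z)-P/6$.
  Then $[x',x]+[x,b]+[b,y']$ stays at distance at least $P/12$ from
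  $\Z'$.
\end{lemma}

\begin{proof}
  Let $z\in\Z'$.
  If $w\in[b,y']$ then $y'\in\pi(w)$, so
  \[P/3\leq d(y',w)+d(w,z)\leq 2d(w,z).\]
  The same argument applies to $[x',x]$.
  In particular $d(b,z)\geq P/6$, so either hypothesis gives
  $d(x,b)\leq R+d(b,z)-P/6$.
  For $w\in[x,b]$ it follows that
  \[2d(w,z)\geq d(x,z)+d(b,z)-d(x,b)\geq P/6.\qedhere\]
\end{proof}

\begin{proof}[Proof of the proposition]
  Assume $P>6\kappa$.
  Both $y$ and $y'$ lie in $B(x,R+P)$, so we can choose $[y,y']$ inside
  $B(x,R+7P/6)$.
  Let $b$ be its point at distance $\min\{2P,d(y,y')\}$ from $y'$.
  Either $b=y$ or $d(b,\Z)=2P$, so the lemma applies to $b$.

  Let $a\in[x',x]$ and $c\in[x,b]$ be the points of these segments
  that are farthest from $x$ among those in $B(x,R-P/4)$.
  Choose $[a,c]$ inside $B(x,R-P/4+\kappa)$, and set
  \[\gamma:=[x',a]+[a,c]+[c,b]+[b,y'].\]
  The distance from $[a,c]$ to $\Z$ is at least $P/4-\kappa>P/12$, and
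  the lemma covers the other three segments, so
  $d(\gamma,\Z')\geq P/12$.
  Those three segments have total length at most
  \[P/4+(7P/6+P/4)+2P<4P,\]
  so $d(a,c)<5P$ by the triangle inequality, and $\gamma$ has length
  less than $9P$.
  Hence $P/12\leq\rho(9)$.
\end{proof}

We finish with the promised proof of the known equivalences, in which
$\X$ is any geodesic metric space.
Recurrence originates in \cite{DMS}, and its relation to the Morse
property was made effective for quasi-geodesics in \cite{ADT}.
The second step below is the standard argument, as in
\cite[Proposition~4.1]{ACGH}.
The third uses the familiar device of shortcutting a curve to a
quasi-geodesic, compare \cite[Proposition~4.2]{ACGH}, in the form of a
single minimization.

\begin{proof}[Proof that the first three conditions are equivalent]
  \textbf{Recurrent implies contracting:}
  Let $q\geq 1$.
  If $4R\leq qP$ then the lemma, with $b=y$, gives $P\leq 12\rho(q)$.
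  Thus $P\leq\max\{12\rho(q),4R/q\}$ always.
  The pair $(y,y)$ has $d(y,\Z)\leq 2R$, so
  $\sigma(r)\leq\max\{12\rho(q),8r/q\}$.
  As $q$ is arbitrary, $\sigma(r)/r\to 0$.

  \smallskip\noindent\textbf{Contracting implies Morse:}
  Let $\gamma\colon[0,T]\to\X$ be an $(L,A)$--quasi-geodesic with
  endpoints in $\Z$.
  Choose $E>2A$ such that $\sigma(r)\leq r/(4L^2)$ for $r\geq E$.
  Starting from $t_0:=0$, define
  \[x_i:=\gamma(t_i),\qquad r_i:=\max\{E,d(x_i,\Z)\},\qquad
    t_{i+1}:=t_i+r_i/(2L),\]
  until $t_n\leq T<t_{n+1}$.
  Then $d(x_i,x_{i+1})<r_i$ for $i<n$, and $d(x_n,\gamma(T))<r_n$.
  Call $i$ \emph{low} if $r_i=E$; both $0$ and $n$ are low.
  Pick $z_i\in\pi(x_i)$.
  For $i<n$, the distance $d(z_i,z_{i+1})$ is at most $4E$ if $i$ is
  low, and at most $\sigma(r_i)\leq(t_{i+1}-t_i)/(2L)$ otherwise.
  So successive low indices $j<k$ satisfy
  \[(t_k-t_j)/L-A\leq d(x_j,x_k)\leq 6E+(t_k-t_j)/(2L),\]
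  whence $t_k-t_j\leq 13LE$.
  Every $t\in[0,T]$ is therefore within $13LE$ of some $t_j$ with $j$
  low, and $d(\gamma(t),\Z)\leq 13L^2E+A+E$.

  \smallskip\noindent\textbf{Morse implies recurrent:}
  Let $\gamma$ join $z,\,z'\in\Z$ and have length at most $qP$, where
  now $P:=d(z,z')>0$ and $\Z'$ is defined using $z,\,z'$.
  Put $L:=6q$ and $M:=\mu(L,2)+1$.
  Consider sequences $z=u_0,\dots,u_n=z'$ in $\X$ in which each step
  either has length at most $1/L$, or has length at most $1$ and both
  ends on $\gamma$.
  Take one with $n$ minimal.
  Subdividing $\gamma$ shows $n\leq qP+1$, and subdividing $[u_i,u_j]$
  shows
  \[d(u_i,u_j)\leq|i-j|\leq L\,d(u_i,u_j)+1.\]
  Thus $t\mapsto u_{\lfloor t\rfloor}$ is an $(L,2)$--quasi-geodesic,
  and each $u_i$ is within $M$ of a point of $\Z$.

  Discard the terms that are not on $\gamma$.
  Successive remaining terms are at most
  $\max\{1,n/L\}\leq P/6+1$ apart.
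  If $P>12M+6$ then this is less than $P/3-2M$, so one of them lies
  outside both $B(z,P/3+M)$ and $B(z',P/3+M)$.
  A point of $\Z$ within $M$ of that term belongs to $\Z'$, so
  $d(\gamma,\Z')\leq M$.

  If $P\leq 12M+6$, use unboundedness to choose a geodesic of length at
  least $2P+M$ from $z$ to a point of $\Z$.
  Its point at distance $2P+M$ from $z$ is within $M$ of some
  $z''\in\Z$, and $2P\leq d(z,z'')\leq 2P+2M$.
  So $z''\in\Z'$ and $d(\gamma,\Z')\leq 2P+2M$.
  Altogether, $\rho(q)\leq 26M+12$.
\end{proof}

\end{document}
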